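\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Degenerate Gaussian Unitary Ensembles and the bounded solutions of Painlev\'e IV and Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Feigin showed that the diagonal recurrence coefficients of the weight $e^{-x^2}|x-t|^\ga$ satisfy Painlev\'e IV. We turn this theorem into a characterisation, for any number $N$ of singular points. For all real values of the parameters we determine the bounded real solutions of the corresponding degenerate Garnier system. Either they form an $N$-parameter family, given by recurrence coefficients of positive weights, or there is exactly one normalised solution, of non-integer degree, or there are none. For $N=1$ this classifies the real pole-free solutions of Painlev\'e IV that stay below a sharp linear growth threshold.
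\end{abstract}

\section{Introduction}

Hermitian random matrices with prescribed eigenvalue multiplicities were studied by Chen and Feigin \cite{CF}. If the multiple eigenvalues $t_1,\dots,t_N$ have multiplicities $K_1,\dots,K_N$, then the simple eigenvalues form a unitary ensemble with the weight $e^{-x^2}\prod_j|x-t_j|^{2K_j}$. The main theorem of \cite{CF} concerns one multiple eigenvalue. It says that for $\ga\ge0$ the recurrence coefficient $\al_n(t)$ of $e^{-x^2}|x-t|^\ga$ solves
\begin{equation}\label{p4}
\al''=\frac{\al'^2}{2\al}+6\al^3-8t\al^2+2(t^2-a)\al+\frac{b}{4\al}
\end{equation}
with $a=2n+1+\ga$, $b=-2\ga^2$ (c.f.\ \cite{FW}). This is the fourth Painlev\'e equation for $y(x)=2\al(-x)$.

The theorem has since been extended to larger classes of weights. A jump was allowed at $t$ in \cite{WXZ} (see also \cite{CD}). Several jumps lead to a coupled Painlev\'e IV system \cite{WX,CL}, and Mu and Lyu \cite{ML} obtained a generalised Painlev\'e IV equation for several Fisher--Hartwig singularities. Semiclassical weights in general give isomonodromic deformations \cite{BEH}. These results lead from a weight to an equation. They do not say which solutions of the equation are recurrence coefficients, or what distinguishes the integer values of $n$.

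On the side of the equation, the decaying real solutions with $b=0$ were studied in \cite{BCHM,IK,XXZ}. Kapaev \cite{Ka} found connection formulae for the one-parameter asymptotic families with general parameters. Nonsingular real special function solutions were constructed in \cite{BF}, and pole-free solutions were explored numerically in \cite{RF}. The work closest to ours is that of Schiff and Twiton \cite{ST}. Under an unproved assumption on the limit sets of a compactified flow, and for nonzero parameters of the symmetric form of the equation, they show the existence of real solutions that decay at both ends of the axis. Their argument gives lower bounds for the number of such solutions.

In this paper we find all of these solutions, unconditionally and for all real $a,b$. Consider the nonzero real solutions of \eqref{p4} that have no real poles and satisfy $\limsup_{|t|\to\infty}\al(t)/t<1/3$. For the parameters of Chen and Feigin, and more generally for $\ga>-1$, they are exactly the recurrence coefficients of $e^{-x^2}|x-t|^\ga$ multiplied by a positive constant on each side of $t$. If $b=-2\ga^2$ with $\ga>0$ and $[a-\ga,a+\ga]$ contains no positive odd integer, there are exactly two. For all other parameters there are none. The constant $1/3$ is sharp. This is Theorem \ref{thP}.

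It is deduced from Theorem \ref{thG}, which classifies the bounded solutions for any number of singular points. The Garnier system then has real parameters $\nu,\ga_1,\dots,\ga_N$, where $\nu$ takes the place of the degree. After a normalisation, bounded solutions exist in just two cases. In the first, $\nu$ belongs to $\Z_+=\{0,1,2,\dots\}$ and all $\ga_j>-1$, and the solutions come from positive weights. In the second, all partial sums $\nu+\ga_1+\dots+\ga_k$ lie in one component of $\R\setminus\Z_+$, and the solution is unique.

In Section 2 we derive the Garnier system from ladder operators. This part is essentially known \cite{BEH,ML}, and we include it in the form and with the bounds that we need. Section 3 translates boundedness into a property of the linear problem. In Section 4 we find the restrictions on the parameters when $N=1$. Section 5 constructs the solutions of non-integer degree, and Section 6 completes the classification.

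\section{Ladder operators}

Let $\Omega=\{t\in\R^N:t_1<\dots<t_N\}$. For $L>0$ let $\Omega_L$ be the part of $\Omega$ where all $t_{j+1}-t_j>L$. When $N=1$ both sets are $\R$. We write $\pa_j=\pa/\pa t_j$, $\delta=\sum_j\pa_j$ and $I_k=(t_k,t_{k+1})$, where $t_0=-\infty$, $t_{N+1}=\infty$. For $\ga_j>-1$ and real constants $\om_0,\dots,\om_N$ put
\begin{equation}\label{w}
w(x)=\om_k\,e^{-x^2}\prod_{j=1}^N|x-t_j|^{\ga_j}\quad(x\in I_k),\qquad \av f=\int_\R f(x)w(x)\,dx .
\end{equation}

Let $\tau_j=(1+t_j^2)^{1/2}$. The \emph{normalised moments} $\av{x^i}\prod_j\tau_j^{-\ga_j}$ are smooth on $\Omega$, and on each $\Omega_L$ they have the following properties.
\begin{itemize}
\item[(M1)] Their derivatives $\pa_j$ are $O(1/\tau_j)$.
\item[(M2)] If $t$ converges in $[-\infty,\infty]^N$, they converge to the normalised moments of the weight that keeps only the finite points, with the constants $\om_k$ of the surviving intervals.
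\end{itemize}
To see this, take a smooth cutoff $\chi$ equal to $1$ on $[-L/4,L/4]$ and supported in $(-L/2,L/2)$. Split the integral using the functions $\chi(x-t_j)$ and $1-\sum_j\chi(x-t_j)$. In the $j$-th piece substitute $x=t_j+y$. That piece and its derivatives are $O(e^{-t_j^2/2})$. For $|x-t_j|\ge L/4$ we have $(|x-t_j|/\tau_j)^{\pm1}\le C(1+|x|)$. Hence differentiation under the integral and dominated convergence apply to every piece.

Now assume that the $\om_k$ are nonnegative and not all zero. The monic orthogonal polynomials $p_n=x^n+\mathsf p_1(n)x^{n-1}+\cdots$ satisfy $xp_n=p_{n+1}+\al_np_n+\bt_np_{n-1}$. Here $\bt_0=0$, $\bt_n=h_n/h_{n-1}$ and $h_n=\av{p_n^2}$. Define
\begin{equation}\label{op}
R_{j,n}=-\tfrac12\pa_j\log h_n,\qquad \rho_{j,n}=\pa_j\mathsf p_1(n),\qquad S_{j,n}=\bt_nR_{j,n-1},
\end{equation}
with $\rho_{j,0}=S_{j,0}=0$. Translation of $x$, and the absolute continuity of $(x-t_j)w$ in $t_j$, give respectively
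\begin{equation}\label{ids}
\delta\av f=\av{(\delta+\pa_x-2x)f},\qquad
\pa_j\av{(x-t_j)f}=\av{(x-t_j)\pa_jf-(1+\ga_j)f}.
\end{equation}
Apply these to $f=p_np_k$ with $k<n$. With $q_n=\bt_np_{n-1}$ we obtain the lowering relations
\begin{equation}\label{low}
(\delta+\pa_x)p_n=2q_n,\qquad (x-t_j)\pa_jp_n=\rho_{j,n}p_n-2R_{j,n}q_n .
\end{equation}
The leading coefficient of the first gives $2\bt_n=n+\sum_j\rho_{j,n}$. Taking $f=p_n^2$ and using $\al_n=\mathsf p_1(n)-\mathsf p_1(n+1)$ we find
$$
\al_n=\sum_jR_{j,n},\qquad \rho_{j,n}+\rho_{j,n+1}=\ga_j+2(t_j-\al_n)R_{j,n}.
$$
These formulas, the recurrence relation and \eqref{low} for $n-1$ produce the raising relations
\begin{equation}\label{rai}
\begin{aligned}
(\delta+\pa_x)q_n&=-2\bt_np_n+2(x-\al_n)q_n,\\
(x-t_j)\pa_jq_n&=2S_{j,n}p_n+\big(\ga_j-\rho_{j,n}-2(x-t_j)R_{j,n}\big)q_n .
\end{aligned}
\end{equation}

We now drop the index $n$ and allow arbitrary real parameters $\nu,\ga_1,\dots,\ga_N$. The unknowns $R_j,\rho_j,S_j$ are subject to
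\begin{equation}\label{con}
\rho_j(\rho_j-\ga_j)=4R_jS_j ,
\end{equation}
and we set
$$
\al=\sum_jR_j,\qquad 2\bt=\nu+\sum_j\rho_j,\qquad \nu_k=\nu+\ga_1+\dots+\ga_k\quad(0\le k\le N),
$$
$$
A_j=\begin{pmatrix}-\rho_j&2R_j\\-2S_j&\rho_j-\ga_j\end{pmatrix},\qquad
V(z)=\begin{pmatrix}0&2\\-2\bt&2(z-\al)\end{pmatrix},\qquad
E=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
Condition \eqref{con} says that $\det A_j=0$. Consider the linear system
\begin{equation}\label{lin}
\pa_j\Phi=-\Big(\frac{A_j}{z-t_j}+2R_jE\Big)\Phi,\qquad(\delta+\pa_z)\Phi=V(z)\Phi .
\end{equation}
It implies
\begin{equation}\label{z}
\pa_z\Phi=A(z)\Phi,\qquad A(z)=\begin{pmatrix}0&2\\-2\bt&2z\end{pmatrix}+\sum_j\frac{A_j}{z-t_j}.
\end{equation}
The compatibility conditions of \eqref{lin} form the \emph{degenerate Garnier system}
\begin{equation}\label{G}
\pa_kA_j=\frac{[A_k,A_j]}{t_k-t_j}-2R_k[E,A_j]\quad(k\ne j),\qquad \delta A_j=[V(t_j),A_j].
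\end{equation}
Up to conjugation by a diagonal matrix these are the deformation equations of Jimbo, Miwa and Ueno for \eqref{z}. We use their complete integrability \cite{JMU}: any data at a point of $\Omega$ extend to a unique local solution. Integrability is an algebraic identity, so it holds for resonant exponents as well. The last equation in \eqref{G} is the coupled Painlev\'e IV system
\begin{equation}\label{C}
\begin{aligned}
\delta R_j&=2\rho_j-\ga_j-2(t_j-\al)R_j,\\
\delta\rho_j&=4S_j-4\bt R_j,\\
\delta S_j&=2(t_j-\al)S_j-\bt(2\rho_j-\ga_j).
\end{aligned}
\end{equation}
For $N=1$, eliminating $\rho$ and $S$ from \eqref{con} and \eqref{C} gives \eqref{p4} with $a=2\nu+1+\ga$ and $b=-2\ga^2$.

\begin{prop}\label{direct}
Let all $\ga_j>-1$ and all $\om_k>0$. Then the functions \eqref{op} solve the Garnier system on $\Omega$ with $\nu=n$, $\al=\al_n$, $\bt=\bt_n$. On each $\Omega_L$ they are $O(1/\tau_j)$.
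\end{prop}
\pf By \eqref{low} and \eqref{rai}, the vector $\Phi=(p_n,q_n)^T$ solves \eqref{lin}. It never vanishes and $A_j\Phi(t_j)=0$, so \eqref{con} holds. For $\im z>0$ put
$$
w_0(z)=e^{-z^2}\prod_j(z-t_j)^{\ga_j},\qquad Q(z)=\Big\langle\frac{\Phi(x)}{z-x}\Big\rangle ,
$$
and add $(0,h_0)^T$ to $Q$ if $n=0$. Applying \eqref{ids} to $f=\Phi(x)/(z-x)$ gives
$$
(\delta+\pa_z)Q=(V-2z)Q,\qquad \pa_jQ=-\Big(\frac{A_j+\ga_j}{z-t_j}+2R_jE\Big)Q .
$$
For $n\ge1$ we used here $\av{p_n}=0$ and $\pa_j\av\Phi=-2R_jE\av\Phi$, and for $n=0$ we used $\pa_jh_0=-2R_jh_0$. Thus $Q/w_0$ solves \eqref{lin}. It decays as $z\to i\infty$, so it is independent of $\Phi$, and \eqref{lin} is compatible.

By (M2) and compactness, the normalised moments are bounded on $\Omega_L$ and their Hankel determinants are bounded away from zero. The estimate now follows from (M1).\epf

\section{Bounded solutions}

From now on all solutions of \eqref{G} and \eqref{C} are real and satisfy \eqref{con}. A \emph{bounded solution} is a solution of \eqref{G} for which all $R_j,\rho_j,S_j$ are defined and bounded on $\Omega_L$ for some $L$. A \emph{line solution} is a bounded solution of \eqref{C} on a whole line $t=c+s\one$, $s\in\R$, where $c\in\Omega$ and $\one=(1,\dots,1)$. On a line we denote $\delta=d/ds$ by a prime.

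\begin{prop}\label{decay}
For a line solution there are numbers $\rho_j^\pm\in\{0,\ga_j\}$ such that
$$
|R_j|+|S_j|+|\rho_j-\rho_j^\pm|\le C/|t_j|,\qquad |R_j'|\le C/t_j^2\qquad(\pm t_j\ge T).
$$
The constants $C,T$ depend only on the parameters and on a bound for the solution.
\end{prop}
\pf Suppose that $y$ is bounded and $y'=\pm2(t_j-\al)y+O(|t_j|^{-k})$. Then $y=O(|t_j|^{-k-1})$, by variation of constants in the direction in which the homogeneous solution decays. This applies to $R_j$ and $S_j$ with $k=0$, and \eqref{con} then gives the estimate for $\rho_j$. It follows that all $R_j'$ are bounded. The same argument applies with $k=1$ to
$R_j''=-2(t_j-\al)R_j'+2\rho_j'-2(1-\al')R_j$.\epf

For a bounded solution the numbers $\rho_j^\pm$ are the same on all lines, by uniformity and continuity. The substitution
\begin{equation}\label{flip}
(\ga_j,\rho_j,\nu)\mapsto(-\ga_j,\ \rho_j-\ga_j,\ \nu+\ga_j)
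\end{equation}
adds a scalar matrix to $A_j$. It preserves the system and does not change $R_j,S_j,\al,\bt$. So we lose nothing by considering only \emph{normalised} solutions, those with $\rho_j^+=0$ for all $j$.

Proposition \ref{decay} also allows us to send some of the points to infinity. Take a normalised bounded solution and a sequence $t^{(i)}\in\Omega_L$ whose coordinates tend to $-\infty$ for $j\le k$, to finite limits for $k<j\le l$, and to $+\infty$ for $j>l$. By the Arzel\`a--Ascoli theorem, a subsequence of $A_j(t^{(i)}+s\one)$, $k<j\le l$, converges locally uniformly in $s$. The limit is a line solution with $l-k$ points, with the same $\rho_j^\pm$, and with $\nu$ replaced by $\nu+\sum_{j\le k}\rho_j^-$. The functions $\al,\al',\bt$ converge to those of the limit. We call it a \emph{limit solution}.

We need the standard facts on the irregular singular point of \eqref{z} (see \cite{Wa}). There are unique solutions such that, as $z\to\infty$,
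\begin{equation}\label{as}
\begin{aligned}
\Phi_\pm&=(\pm z)^\nu\begin{pmatrix}1+O(z^{-1})\\ \bt z^{-1}+O(z^{-2})\end{pmatrix},&&\pm\re z\ge0,\\
\Psi&=e^{z^2}z^{-\nu_N}\begin{pmatrix}z^{-1}+O(z^{-2})\\1+O(z^{-1})\end{pmatrix},&&\im z\ge0 .
\end{aligned}
\end{equation}
They are the subdominant solutions along $\R_\pm$ and $i\R_+$, and they have complete asymptotic expansions. Relations between them will refer to their continuations in the upper half-plane.

For a solution of \eqref{G} we have $\pa_kR_j=\pa_jR_k$, so there is $h(t)>0$ with $\pa_jh=-2R_jh$. For large $z$, transport from $t^0$ to $t$ by \eqref{lin} is given by a matrix $\operatorname{diag}(1,h(t)/h(t^0))+O(1/z)$. Therefore $\Phi_+$, $\Phi_-$ and $h\Psi$ solve the whole system \eqref{lin}.

\begin{prop}\label{entire}
At every point of a normalised line solution, the vectors
$$
F_+=\Phi_+,\qquad F_-=\Phi_-\prod_j(t_j-z)^{\rho_j^-}
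$$
extend to entire functions of $z$. They are real on $\R$, vanish nowhere, and satisfy $A_jF_\pm(t_j)=-\rho_j^\pm F_\pm(t_j)$.
\end{prop}
\pf Put $z=\zeta+s$. The second equation in \eqref{lin} becomes $\Phi'=V(\zeta+s)\Phi$, and the slope $\mu=\Phi_2/\Phi_1$ satisfies
\begin{equation}\label{ric}
\mu'=-2\bt+2(z-\al)\mu-2\mu^2 .
\end{equation}
For $\re z\ge T$ with $T$ large, the equation
\begin{equation}\label{int}
\mu(s)=2\int_s^{\infty}\exp\Big(-2\int_s^\sigma(\zeta+r-\al(r))\,dr\Big)\big(\bt(\sigma)+\mu(\sigma)^2\big)\,d\sigma
\end{equation}
is solved by contraction in the ball $|\mu|\le1$. This gives a solution $\mu_+(s,\zeta)=O(1/\re z)$ of \eqref{ric}, holomorphic in $\zeta$. Only bounds for $\al$ and $\bt$ are used here.

Since $\Phi_1'=2\mu\Phi_1$, we obtain for $\zeta$ in any disc a nonzero solution $v(s,\zeta)$ that is holomorphic in $\zeta$ and grows at most polynomially as $s\to+\infty$, uniformly in $\zeta$. The Wronskian of two independent solutions grows like $e^{s^2+O(s)}$. So every solution of at most exponential growth is a multiple of $v$.

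By \eqref{C}, the operator $\pa_\zeta-A$ commutes with $d/ds-V$. By Cauchy's estimate $(\pa_\zeta-A)v$ grows polynomially. Hence it equals $-\lambda(\zeta)v$, where $\lambda$ has at most simple poles at the points $c_j$. The residue $\lambda_j$ satisfies $A_jv=\lambda_jv$ at $\zeta=c_j$ for all $s$. Thus $\lambda_j=-\rho_j+2R_j\mu_+$, and $s\to+\infty$ gives $\lambda_j=-\rho_j^+=0$.

So $v\exp\int\lambda\,d\zeta$, taken at fixed $s$, continues to an entire nonvanishing solution of \eqref{z}. Its slope tends to $0$ as $z\to+\infty$, so it is a multiple of $\Phi_+$. The same argument at $s=-\infty$ gives a slope $\mu_-$, residues $-\rho_j^-$, and the statement on $F_-$. Reality follows from the uniqueness of $\Phi_\pm$.\epf

The trace of $A(z)$ shows that, with $C_0$ independent of $z$,
\begin{equation}\label{W}
W:=\det(F_+,F_-)=C_0\,e^{z^2}\prod_j(t_j-z)^{\rho_j^--\ga_j}.
\end{equation}
Call a line solution \emph{mixed} if $\rho_j^+=0$ and $\rho_j^-=\ga_j\ne0$ for all $j$.

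\begin{prop}\label{uniq}
For given parameters, a line carries at most one mixed solution. If every line in $\Omega$ carries one, then together they solve the Garnier system on $\Omega$.
\end{prop}
\pf For a mixed solution $F_\pm(t_1)$ are eigenvectors of $A_1$ with different eigenvalues. So at each point the matrices $A_j$ have the following property:
\begin{itemize}
\item[$(*)$] $F_+=\Phi_+$ and $F_-=\Phi_-\prod_j(t_j-z)^{\ga_j}$ are entire, and $W=C_0e^{z^2}$ with $C_0\ne0$.
\end{itemize}
We show by the usual Liouville argument that $(*)$ determines the $A_j$ at a given $t$. The solutions $\Phi_+$ and $e^{i\pi\nu}\Phi_-$ have the same leading term on $i\R_+$. Hence
\begin{equation}\label{kap}
\Phi_+-e^{i\pi\nu}\Phi_-=\kappa\Psi,\qquad\kappa\ne0 .
\end{equation}
Let $\tilde A_j$ be a second real collection satisfying $(*)$. The matrix $Z=(F_+,F_-)(\tilde F_+,\tilde F_-)^{-1}$ is entire and real on $\R$. In the upper half-plane it equals $(\Phi_\pm,\kappa\Psi)(\tilde\Phi_\pm,\tilde\kappa\tilde\Psi)^{-1}$ for both signs, so it tends to $\operatorname{diag}(1,\kappa/\tilde\kappa)$. It is therefore constant, and $A=Z\tilde AZ^{-1}$. Both $A_{12}$ and $\tilde A_{12}$ tend to $2$ at infinity, so $Z=I$.

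Now take the local solution of \eqref{G} whose data at $t^0$ satisfy $(*)$. The vectors $\Phi_\pm$ solve \eqref{lin}, so they remain independent. In the variables $(z-t_j,t)$ the $t$-derivatives are spanned by $\pa_k$, $k\ne j$, and $\delta+\pa_z$. The corresponding equations in \eqref{lin} are regular at $z=t_j$. So a solution that is a power of $z-t_j$ times a holomorphic vector at $t^0$ keeps this form for nearby $t$. Thus $(*)$ persists, and the local solution coincides with the family of mixed solutions near $t^0$.\epf

\section{The case of one singular point}

In this section $N=1$, so $R=\al$ and we omit the index $j$. A \emph{pole-free solution} of \eqref{p4} is a real analytic function $\al\not\equiv0$ on $\R$ that satisfies the equation away from its zeros. The equations are invariant under the reflection $(\al,\rho,S)(t)\mapsto(-\al,\rho,-S)(-t)$.

\begin{prop}\label{growth}
Let $a,b\in\R$, and let $\al$ be a pole-free solution of \eqref{p4} such that
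\begin{equation}\label{third}
\limsup_{|t|\to\infty}\frac{\al(t)}t<\frac13 .
\end{equation}
Then $b\le0$. Write $b=-2\ga^2$ and $a=2\nu+1+\ga$. Then $\al$, $\rho=\frac\ga2+\al(t-\al)+\frac{\al'}2$ and $S=\frac{\rho'}4+\bt\al$ form a bounded solution of \eqref{con}, \eqref{C}.
\end{prop}
\pf By reflection it suffices to work at $+\infty$. Where $u=|\al|^{1/2}$ is positive,
$$
u''=Uu+\frac b{8u^3},\qquad U=(t-\al)(t-3\al)-a .
$$
By \eqref{third} there is $\varepsilon>0$ such that $U\ge\varepsilon(t^2+u^4)$ for large $t$. Recall that a solution of $v''\ge\varepsilon v^5$ with $v>0$ and $v'\ge0$ at some point blows up in finite time.

At a zero of $\al$ we have $\al'^2=-b/2$. So if $b>0$, then $u>0$ everywhere, and for large $t$ the function $u''$ exceeds both $\varepsilon u^5$ and a positive constant. This forces a blow-up. Hence $b\le0$.

Put $v=u-Kt^{-1/2}$ with $K$ large. For large $t$ we have $v''\ge v+\varepsilon v^5$ wherever $v>0$, so $v$ decreases wherever it is positive. Thus either $v\le0$ eventually, or $v$ is positive and decreasing with $v''\ge v$, and then $v=O(e^{-t})$. In both cases $\al=O(1/t)$. Differentiating \eqref{p4} gives
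$$
\al'''=(4t^2-24t\al+24\al^2-4a)\al'+4t\al-8\al^2=(4t^2+O(1))\al'+O(1).
$$
If $|\al'|\ge1$ and $|\al'|'\ge0$ at some large $t$, then $|\al'|\ge1$ from there on, which is impossible. So $\al'$ and $\rho$ are bounded.

The first two equations in \eqref{C} hold by definition. Relation \eqref{con} is then equation \eqref{p4}, and its derivative gives the third equation. Thus $S'=2(t-\al)S+O(1)$. If $|S|\ge1$ at some large $t$, then $|S|$ increases from there on. Since $\rho'=4S+o(1)$, this contradicts the boundedness of $\rho$.\epf

\begin{prop}\label{one}
Consider a normalised bounded solution with $N=1$ and $\ga\ne0$.
\begin{itemize}
\item[(a)] If $\rho^-=0$, then $\ga>-1$.
\item[(b)] If $\rho^-=\ga$, then $\nu$ and $\nu+\ga$ lie in the same component of $\R\setminus\Z_+$.
\end{itemize}
\end{prop}
\pf By \eqref{C} and Proposition \ref{decay},
\begin{equation}\label{tail}
t\al(t)\to\rho^\pm-\ga/2\ne0\qquad(t\to\pm\infty).
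\end{equation}
Put $f=\rho/\al$, $g=2(t-\al)-f$ and $\lambda=\nu+\ga+1$. From \eqref{con} and \eqref{C} we get
\begin{equation}\label{fg}
f'=-f^2+(2t-4\al)f-2\nu,\qquad g'=g^2-(2t-4\al)g+2\lambda .
\end{equation}
The function $f$ has a finite number $p$ of real poles, all simple with residue $1$. At an end of the axis where $\rho\to0$ we have $f=4S/(\rho-\ga)=O(1/t)$.

(a) On each of the $p+1$ intervals cut out by the poles, $g$ runs from $-\infty$ to $+\infty$. At its zeros $g'=2\lambda$, and $\lambda=0$ would force $g\equiv0$. Hence $\lambda>0$ and $g$ has exactly $p+1$ zeros. The function $2\lambda/g$ satisfies the first equation in \eqref{fg} with $\lambda$ in place of $\nu$. So $f=\phi'/\phi$ and $2\lambda/g=\psi'/\psi$, where
$$
(\sigma\phi')'+2\nu\sigma\phi=0,\qquad(\sigma\psi')'+2\lambda\sigma\psi=0,\qquad\sigma=\exp\int(4\al-2t)\,dt .
$$
The functions $\phi,\psi$ and their derivatives grow at most polynomially. They have $p$ and $p+1$ zeros respectively, and no common zero. The zeros of $\psi$ cut out $p+2$ intervals, so $\phi$ has no zero in the closure of one of them, $J$. We may take $\phi,\psi>0$ on $J$. Since $J$ has at least one finite endpoint,
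$$
2(\nu-\lambda)\int_J\sigma\phi\psi\,dt=\big[\sigma(\phi\psi'-\psi\phi')\big]_{\pa J}<0 .
$$
Thus $\lambda>\nu$, that is, $\ga>-1$.

(b) If $\nu=0$, then $f'=(2t-4\al-f)f$ and $f\to0$ at $+\infty$. This forces $f\equiv0$, contrary to $\rho^-\ne0$. Reflection followed by \eqref{flip} interchanges $\nu$ and $\nu+\ga$. So $\nu+\ga\ne0$ as well, and we may assume $\ga>0$. Note that
\begin{equation}\label{cross}
\al\rho'=\nu(\nu+\ga)\quad\text{wherever }\rho=-\nu .
\end{equation}

Suppose that $\nu<0$. Integrating \eqref{fg} from $+\infty$ shows that $f<0$ for large $t$. Immediately to the right of a zero or a pole, $f$ is positive. So $f$ has no real zeros or poles. At a zero of $\al$ we therefore have $\rho=0$ and $\al'=-\ga<0$. Since $\al<0$ near $-\infty$, it follows that $\al<0$ everywhere. If $\nu+\ga>0$, then by \eqref{cross} the function $\rho+\nu$ can cross zero only upwards. But it goes from $\nu+\ga>0$ to $\nu<0$. Hence $\nu<0$ implies $\nu+\ga<0$.

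Suppose that $\nu>0$. On a component of $\{\rho<0\}$ the function $\al$ has no zeros by \eqref{con}, and $\rho$ tends to $0$ at both ends. By \eqref{cross}, $\rho$ could cross the level $-\nu$ there in only one direction, so it never reaches this level. Thus $\bt>0$, and $\inf\bt>0$ because its limits are positive. The bounded function $y=S/\bt$ satisfies
$$
y'=\ga-2\rho+2(t-y)y,\qquad y\rho'=4\bt y^2-\rho(\rho-\ga).
$$
Eliminating $\rho$ gives \eqref{p4} for $y$, with $\nu$ replaced by $\nu-1$. (This is the classical B\"acklund transformation that takes $\al_n$ to $\al_{n-1}$.) By Proposition \ref{growth}, $y$ defines a bounded solution in which $\rho$ is replaced by $\rho+y'$. Since $y'\to0$, this solution is again mixed. Repeating the step, we reach a parameter $\nu-n\in(-1,0]$. By the cases already treated, $-1<\nu-n<\nu-n+\ga<0$.\epf

\section{Solutions of non-integer degree}

\begin{prop}\label{exist}
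Suppose that all $\ga_j\ne0$ and that $\nu_0,\dots,\nu_N$ lie in one component of $\R\setminus\Z_+$. Then the Garnier system has a solution on $\Omega$ that is bounded on every $\Omega_L$ and mixed on every line.
\end{prop}
\pf By Proposition \ref{uniq} it is enough to construct mixed line solutions with uniform bounds. We use the notation
\begin{equation}\label{bh}
\hat\bt=\bt+\tfrac12(1-\al'),
\end{equation}
which for orthogonal polynomials is $\bt_{n+1}$.

\medskip\noindent\emph{Step 1: the case where all $\nu_k<-1$.} Choose $1<m\le M$ with $-M\le\nu_k\le-m$ for all $k$, and fix a line $c+s\one$. Let $\mathcal K$ be the set of triples $(\al,\bt,\hat\bt)$ of continuous functions of $s$ that satisfy \eqref{bh} and
$$
-M\le2\bt\le-m,\qquad 1-M\le2\hat\bt\le1-m,\qquad|\al|\le K .
$$
The constant $K$ will be chosen below. This set is nonempty, convex, and closed under locally uniform convergence.

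For such a triple and real $\zeta$, put $x=\zeta+s-\al$, so that $|x'|\le M$. Let $\mu_\pm(s,\zeta)$ be the solutions of \eqref{ric} that tend to $0$ as $s\to\pm\infty$, constructed as in \eqref{int}. Put $Y_\pm=\mu_\pm-x$. Then
$$
\mu'=-2\bt+2x\mu-2\mu^2,\qquad Y'=-2\hat\bt-2xY-2Y^2 .
$$
Near $-\infty$ both $\mu_-$ and $Y_-$ are positive, and near $+\infty$ both $\mu_+$ and $Y_+$ are negative. Since $\bt,\hat\bt<0$, these solutions extend to all $s$ and
\begin{equation}\label{sign}
\mu_+<0<\mu_-,\qquad Y_+<0<Y_- .
\end{equation}
The derivative $\eta=\pa_\zeta\mu_\pm$ tends to $0$ at $\pm\infty$ and satisfies $\eta'=2\mu_\pm+(2x-4\mu_\pm)\eta$. Integration from $\pm\infty$ gives $\eta>0$. At a point where $\eta=1$ we would have $\eta'=-2Y_\pm$, so by \eqref{sign} this value cannot be reached from $\pm\infty$. Hence $\mu_\pm$ increase and $Y_\pm$ decrease in $\zeta$. Put
$$
D=\mu_--\mu_+=Y_--Y_+,\qquad\theta=-\mu_+/D,\qquad\hat\theta=Y_-/D .
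$$
Then $\theta$ and $\hat\theta$ lie in $(0,1)$ and decrease in $\zeta$, and $(1/D)'=2(\hat\theta-\theta)$.

Next we show that $D\ge d>0$, where $d$ depends only on $m$ and $M$. If $x(s_0)\ge0$, then $\mu_-'\ge m-2M\mu_--2\mu_-^2$ on $[s_0-1,s_0]$, and this bounds $\mu_-(s_0)$ from below. If $x(s_0)\le0$, the same argument applies to $-\mu_+$, going backwards on $[s_0,s_0+1]$.

Take $K=\sum_j|\ga_j|/(2d)$, and let an index $j$ on $D,\theta,\hat\theta$ denote the value at $\zeta=c_j$. Define a new triple by
$$
\al^*=-\sum_j\frac{\ga_j}{2D_j},\qquad2\bt^*=\nu+\sum_j\ga_j\theta_j,\qquad2\hat\bt^*=\nu+1+\sum_j\ga_j\hat\theta_j .
$$
It satisfies \eqref{bh} and $|\al^*|\le K$. With $\theta_0=1$ and $\theta_{N+1}=0$ we have
$$
2\bt^*=\sum_{k=0}^N\nu_k(\theta_k-\theta_{k+1}),
$$
which is a convex combination of the $\nu_k$. Likewise $2\hat\bt^*$ is a convex combination of the $\nu_k+1$. So we have a map of $\mathcal K$ into itself.

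By \eqref{int}, \eqref{ric} and \eqref{sign}, the functions $\mu_\pm$ and $\mu_\pm'$ are locally bounded, uniformly on $\mathcal K$. So the image is relatively compact. If a sequence of triples converges, every limit point of $\mu_\pm$ solves the limiting equation and is $O(1/|s|)$ at $\pm\infty$, which determines it. So the map is continuous. By the Schauder--Tychonoff theorem it has a fixed point.

At the fixed point, let $A_j$ be $-\ga_j$ times the projection onto $(1,\mu_-)^T$ along $(1,\mu_+)^T$, taken at $\zeta=c_j$. Explicitly,
$$
R_j=-\frac{\ga_j}{2D_j},\qquad\rho_j=\ga_j\theta_j,\qquad S_j=-\frac{\ga_j\mu_+\mu_-}{2D_j}.
$$
Both directions are transported by $\Phi'=V(t_j)\Phi$, so $A_j'=[V(t_j),A_j]$. The fixed point property says that $\al=\sum R_j$ and $2\bt=\nu+\sum\rho_j$.

We have $2|S_j|\le|\ga_j|\min(|\mu_+|,\mu_-)$. This is bounded for $|t_j|\ge T$ by \eqref{int} and its analogue at $-\infty$, and for $|t_j|\le T$ by \eqref{ric}. Since $D\ge d$, the function $\theta_j$ tends to $0$ at $+\infty$ and to $1$ at $-\infty$. We have obtained a mixed solution, with bounds independent of $c$ and with $2\hat\bt\le1-m<0$.

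\medskip\noindent\emph{Step 2: raising the degree.} Take a line solution with $\inf|\hat\bt|>0$. We apply the Schlesinger transformation suggested by the three-term recurrence,
$$
G(z)=\begin{pmatrix}z-\al&-1\\ \hat\bt&0\end{pmatrix},\qquad\hat A_j=G(t_j)A_jG(t_j)^{-1}.
$$
The new entries are
\begin{equation}\label{up}
\hat\rho_j=\rho_j-R_j',\qquad\hat S_j=\hat\bt R_j,\qquad\hat R_j=\big(S_j-\tfrac12(t_j-\al)R_j'\big)/\hat\bt .
\end{equation}
Hence $2\hat\bt=\nu+1+\sum\hat\rho_j$. From \eqref{C} we get $\hat\rho_j'=4\hat\bt(R_j-\hat R_j)$, and so $\hat\bt'=2\hat\bt(\al-\hat\al)$, where $\hat\al=\sum\hat R_j$. Together with \eqref{bh} this says that $(\delta+\pa_z)G+GV=\hat VG$. Therefore the $\hat A_j$ solve \eqref{C} with the parameter $\nu+1$.

By \eqref{up} and Proposition \ref{decay}, mixed solutions go to mixed solutions. The new bound depends only on the old one and on $\inf|\hat\bt|$. Applying this to Step 1, we obtain the proposition whenever all $\nu_k<0$. In this case $\sup\bt<0$.

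We also need the action on $\Psi$. Let $\mu_*=\Psi_2/\Psi_1$. Substituting its expansion into \eqref{z} and using the first equation of \eqref{C} gives
\begin{equation}\label{mu}
\mu_*(z)=z-\al-\hat\bt/z+O(z^{-2}).
\end{equation}
Thus $G\Phi_+$ and $G\Psi/\hat\bt$ have the form \eqref{as}, with $\nu+1$ and $\hat\bt$ in place of $\nu$ and $\bt$. This fixes the polynomial part of $(\pa_zG+GA)G^{-1}$, whose residues are the $\hat A_j$. So this matrix is $\hat A(z)$, and
\begin{equation}\label{cf}
\hat\mu_*=\frac{\hat\bt}{z-\al-\mu_*}.
\end{equation}

\medskip\noindent\emph{Step 3: positivity.} It remains to treat the case where all $\nu_k\in(n-1,n)$, $n\in\Z_+$. We use induction on $n$, for all $N$ at once. We add to the claim the following property, at every $t\in\Omega$:
\begin{itemize}
\item[(H)] $\mu_*$ is finite and $\im(\mu_*(z)-z)>0$ for $\im z\ge0$, $z\ne t_1,\dots,t_N$.
\end{itemize}

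Let $n=0$. The solution exists by Step 2 and has $\sup\bt<0$. So for real $z$ the slopes of $F_\pm$ are finite and satisfy $\mu_+<0<\mu_-$, as in \eqref{sign}. The first components $f_\pm$ of $F_\pm$ therefore have no real zeros, and by \eqref{as} they are positive. By \eqref{kap},
$$
\kappa\Psi=F_++gF_-,\qquad g=-e^{i\pi\nu}\prod_j(t_j-z)^{-\ga_j}.
$$
On $I_k$ we have $\arg g=\pi(1+\nu_k)\in(0,\pi)$. So the function $\kappa e^{-z^2}\Psi_1$ has positive imaginary part on each $I_k$. It is $O(|z|^{-1-\nu_N})=o(1)$ at infinity. Near $t_j$ it is $O(|z-t_j|^{-|\ga_j|})$, and $|\ga_j|<1$. By the Phragm\'en--Lindel\"of principle its imaginary part is positive in the upper half-plane. In particular $\Psi_1$ has no zeros there.

With $y=gf_-/f_+$ we have $\mu_*=(\mu_++y\mu_-)/(1+y)$. On each $I_k$ this gives
$$
\im\mu_*=\frac{(\mu_--\mu_+)\im y}{|1+y|^2}>0 .
$$
At $t_j$ the function $y$ tends to $0$ or $\infty$, so $\mu_*$ has a finite limit. The maximum principle for $\mu_*-z+\al$ now gives (H).

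Assume the claim for some $n$. By (H), \eqref{mu} and the Herglotz representation,
$$
z-\al-\mu_*(z)=\int_\R\frac{d\sigma(x)}{z-x},
$$
where $\sigma$ is a positive measure of total mass $\hat\bt$, with positive density on every $I_k$. Hence $\hat\bt>0$ on $\Omega$.

Moreover $\inf_{\Omega_L}\hat\bt>0$. Otherwise take a sequence along which $\hat\bt\to0$, and pass to a limit solution. If no point stays finite, then $2\hat\bt\to\nu_k+1>0$ for some $k$. If some points stay finite, the limit is a mixed solution whose parameters $\nu_k,\dots,\nu_l$ lie in $(n-1,n)$. By Proposition \ref{uniq} it is one of those already constructed, so its $\hat\bt$ is positive. Both cases are contradictory.

Step 2 now gives the solution for $n+1$, bounded on each $\Omega_L$. By \eqref{cf}, $\hat\mu_*$ is finite with $\im\hat\mu_*>0$ on each $I_k$. For $\im z>0$ the Cauchy--Schwarz inequality gives
$$
\im\hat\mu_*=\im z\cdot\frac{\sigma(\R)\int|z-x|^{-2}d\sigma}{\left|\int(z-x)^{-1}d\sigma\right|^2}>\im z .
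$$
So (H) holds for $n+1$.\epf

\noindent{\bf Remark.} Formula \eqref{cf} is one step of a Jacobi continued fraction. For $N=0$ the coefficients are $\al=0$ and $\bt=\nu/2$, those of the associated Hermite polynomials of Askey and Wimp \cite{AW}. The solutions of Step 3 may be viewed as deformations of these.

\section{Classification}

\begin{theorem}\label{thG}
Let $N\ge1$ and let $\nu,\ga_1,\dots,\ga_N$ be real. The normalised bounded solutions of the Garnier system \eqref{G} are as follows.
\begin{itemize}
\item[(I)] If $\nu=n\in\Z_+$ and all $\ga_j>-1$, they are exactly the functions \eqref{op} for the weights \eqref{w} with $\om_0,\dots,\om_N>0$. In particular $\al=\al_n$ and $\bt=\bt_n$. Different ratios $\om_0:\dots:\om_N$ give different solutions.
\item[(II)] If $\nu_0,\dots,\nu_N$ lie in one component of $\R\setminus\Z_+$, there is exactly one. It has $\rho_j^-=\ga_j$ for all $j$.
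\item[(III)] In all other cases there are none.
\end{itemize}
Consequently, a solution that is bounded on one region $\Omega_L$ extends without singularities to all of $\Omega$, and is bounded on every $\Omega_L$.
\end{theorem}
\pf Existence follows from Propositions \ref{direct} and \ref{exist}. In case (II) we put $A_j=0$ for the indices with $\ga_j=0$.

Conversely, take a normalised bounded solution. For each $j$ with $\ga_j\ne0$, apply Proposition \ref{one} to a limit solution in which only $t_j$ stays finite. One of the following holds:
\begin{itemize}
\item[(a)] $\rho_j^-=0$ and $\ga_j>-1$;
\item[(b)] $\rho_j^-=\ga_j$, and the numbers $\nu+\sum_{i<j}\rho_i^-$ and $\nu+\sum_{i\le j}\rho_i^-$ lie in the same component of $\R\setminus\Z_+$.
\end{itemize}

\emph{Suppose that $W\not\equiv0$ at some $t$.} Since $W$ is entire, the exponents in \eqref{W} belong to $\Z_+$. This excludes (a). So $\rho_j^-=\ga_j$ for all $j$, and $W$ has no zeros. If $\ga_j=0$, then $A_j$ annihilates the independent vectors $F_\pm(t_j)$. Hence $A_j=0$ at this $t$, and by \eqref{G} it vanishes identically. Delete all such indices.

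If no index remains, the solution is zero. It falls under (I) with equal $\om_k$ when $\nu\in\Z_+$, and under (II) otherwise. If some indices remain, the solution is mixed on every line. Then (b) gives the condition in (II), and Proposition \ref{uniq} gives uniqueness.

\emph{Suppose that $W\equiv0$ for all $t$.} Then $\Phi_-$ is a multiple of the entire function $\Phi_+$. Since $F_\pm$ vanish nowhere, all $\rho_j^-=0$. So all $\ga_j>-1$ by (a). By \eqref{as}, $\Phi_+$ grows polynomially in both half-planes. Hence $\nu=n\in\Z_+$, and the first component of $\Phi_+$ is a monic polynomial $p$ of degree $n$.

We recover the weight by reversing the construction of Fokas, Its and Kitaev \cite{FIK}. Put $Q=hw_0\Psi$, with $w_0$ as in Proposition \ref{direct}. The trace of $A$ and \eqref{as} give $\det(\Phi_+,Q)=h$, which is real. On $I_k$ we have $w_0=e^{i\vartheta_k}|w_0|$ with a constant $\vartheta_k$. The vector $\im(e^{i\vartheta_k}h\Psi)$ solves the real system \eqref{lin} on the connected set $\{(z,t):t\in\Omega_L,\ z\in I_k\}$. Its determinant with $\Phi_+$ vanishes. So it equals $-\pi\om_k\Phi_+$, where $\om_k$ is a real constant independent of $z$ and $t$. Thus $\im Q_1=-\pi pw$ on the real axis, with $w$ of the form \eqref{w}.

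The exponents of \eqref{z} at $t_j$ are $0$ and $-\ga_j$. Hence $Q_1$ is $O(|z-t_j|^{\min(0,\ga_j)})$ there, up to a logarithmic factor. At infinity $Q_1\sim hz^{-n-1}$. Since $\ga_j>-1$, Cauchy's formula gives $Q_1(z)=\av{p(x)/(z-x)}$. Expanding at infinity we obtain
$$
\av{x^ip}=0\quad(0\le i<n),\qquad\av{p^2}=h>0 .
$$

It remains to prove that the $\om_k$ are positive. Suppose $\om_k\ne0$. Let $t_1,\dots,t_k\to-\infty$ and let the other points tend to $+\infty$. By (M2) the normalised moments tend to $\om_k$ times the Gaussian moments. So $p$ tends to the monic Hermite polynomial, and
\begin{equation}\label{hl}
h\prod_j\tau_j^{-\ga_j}\to\om_k\sqrt\pi\,2^{-n}n! .
\end{equation}
Therefore all $\om_k\ge0$, and they are not all zero. It follows that $p=p_n$, $h=h_n$, $R_j=R_{j,n}$ and $\al=\al_n$.

If some $\om_k$ vanishes, there is $j$ such that exactly one of $\om_{j-1},\om_j$ is zero. Fix $t_j$ and send the other points to $\pm\infty$. By (M2), $\al_n=\av{xp_n^2}/\av{p_n^2}$ tends to the recurrence coefficient of a weight supported on a half-line with endpoint $t_j$. This number lies in that half-line. Since $t_j$ is arbitrary, $\al$ is unbounded, which is a contradiction. So all $\om_k>0$.

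The $R_j$ determine $\rho_j$ and $S_j$ through \eqref{C}, so the solution is \eqref{op}. They also determine $h$ up to a constant factor, and hence the ratios of the $\om_k$ by \eqref{hl}.\epf

For one singular point the boundedness hypothesis can be weakened, and we arrive at the following form of the theorem of Chen and Feigin.

\begin{theorem}\label{thP}
Let $a,b\in\R$. The pole-free real solutions of the fourth Painlev\'e equation \eqref{p4} that satisfy $\limsup_{|t|\to\infty}\al(t)/t<1/3$ are as follows.
\begin{itemize}
\item[(I)] If $a=2n+1+\ga$ and $b=-2\ga^2$ with $n\in\Z_+$ and $\ga>-1$, they are exactly the recurrence coefficients $\al_n(t)$ of the weights
$$
e^{-x^2}|x-t|^\ga\times\begin{cases}1,&x<t,\\ \om,&x>t,\end{cases}\qquad0<\om<\infty .
$$
(The case $\ga=0$, $\om=1$ gives $\al_n\equiv0$ and is omitted.)
\item[(II)] If $b=-2\ga^2$ with $\ga>0$, and $[a-\ga,a+\ga]$ contains no positive odd integer, there are exactly two. They are $\al(t)$ and $-\al(-t)$, where $\al(t)\sim-\ga/(2|t|)$ as $t\to\pm\infty$.
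\item[(III)] For all other $a,b$ there are none.
\end{itemize}
\end{theorem}
\pf By Proposition \ref{growth}, these solutions are the functions $\al\not\equiv0$ that come from bounded solutions of the system with $N=1$. Here $b=-2\ga^2$ and $a=2\nu+1+\ga$. By \eqref{flip}, the solution is normalised for one of the two choices of the sign of $\ga$.

Apply Theorem \ref{thG} to both choices, noting that $2\nu_0+1=a-\ga$ and $2\nu_1+1=a+\ga$. The condition of case (I) cannot hold for both signs of $\ga\ne0$, since $\ga$ would then be an integer with $|\ga|<1$. It also excludes the condition of case (II) for either sign. The latter condition does not depend on the sign and gives one solution for each. By \eqref{tail} these two solutions are distinct when $\ga\ne0$, have the stated asymptotics, and are interchanged by reflection. For $\ga=0$ case (II) gives only $\al\equiv0$.\epf

\noindent{\bf Remark 1.} The strict inequality in Theorem \ref{thP} cannot be relaxed, because $\al=t/3$ solves \eqref{p4} with $a=0$, $b=-2/9$. We do not classify the pole-free solutions at or above this threshold.

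\medskip\noindent{\bf Remark 2.} For $N\ge2$, boundedness on a single line is not enough in Theorem \ref{thG}. Take $n=0$, $\ga_1=\ga_2=0$ and $(\om_0,\om_1,\om_2)=(1,-1,1)$. Then $h_0\ge\sqrt\pi-2(t_2-t_1)$. So this signed weight gives a line solution whenever $t_2-t_1<\sqrt\pi/2$.

\medskip\noindent{\bf Remark 3.} For $\ga=1$ the condition in (II) reads $\nu<-1$, and the solution is explicit. The Hermite function $H_\nu(t)=\Gamma(-\nu)^{-1}\int_0^\infty x^{-\nu-1}e^{-x^2-2tx}dx$ is positive for $\nu<0$, and $r=H_{\nu+1}/H_\nu$ satisfies $r'=r^2-2tr+2\nu+2$. Substitution shows that
$$
\al=-\frac12\frac d{dt}\log\frac{H_{\nu+1}(t)}{H_\nu(t)},\qquad\rho=1+\al r,\qquad S=\frac{\rho r}4
$$
solve \eqref{con} and \eqref{C}. The asymptotic expansions of $H_\nu$ give $\al\sim-1/(2|t|)$ at both ends, in agreement with Theorem \ref{thP}.

\end{document}
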